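\documentclass[12pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{times,amsmath,amssymb,amsthm,enumitem,natbib}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\CI}{\widehat{\mathrm{CI}}}

\title{When Is Hotelling's Statistic Stochastically Bounded?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We characterize the distributions on $\R^d$ for which Hotelling's $T^2$ is stochastically bounded. Gin\'e, G\"otze and Mason raised this question for Student's statistic, and Griffin answered it for $d=1$. We show that, in every dimension, stochastic boundedness is equivalent to a truncated-moment condition holding uniformly over directions. It is also equivalent to the existence of a constant $c$ such that $\E\exp\{\theta^\top X-c(\theta^\top X)^2/2\}\le1$ for all $\theta$. The smallest such constant gives the exact tail exponent of the self-normalized sum, uniformly in the sample size. It also yields an explicit finite-sample critical value of order $d+\log(1/\alpha)$, with no log-determinant term and no moment or symmetry assumption. When the condition fails, the statistic diverges in probability along a subsequence. This can happen in the plane even if every univariate $t$-statistic is asymptotically standard normal. The main tool is a leave-one-out bound on the Laplace transform that holds for arbitrary independent vectors.
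\end{abstract}

\section{Introduction}

Let $X_1,X_2,\ldots$ be independent copies of a random vector $X\sim P$ in $\R^d$, and put $S_n=\sum_{i=1}^nX_i$ and $V_n=\sum_{i=1}^nX_iX_i^\top$. Our object is the squared norm of the self-normalized sum,
\begin{equation}\label{eq:W}
W_n:=S_n^\top V_n^{+}S_n=\sup_{\theta\in\R^d}W_n(\theta),\qquad
W_n(\theta):=\frac{(\sum_{i=1}^n\theta^\top X_i)^2}{\sum_{i=1}^n(\theta^\top X_i)^2},
\end{equation}
where $V_n^+$ is the Moore--Penrose inverse. It takes values in $[0,n]$. Hotelling's statistic at the origin is $T_n^2=(n-1)W_n/(n-W_n)$; we also use this formula, with values in $[0,\infty]$, when the sample covariance is singular. The same transformation takes $W_n(\theta)$ to the squared Student statistic of the projected sample.

Hotelling's ellipsoid can be made asymptotically valid at every level, by a suitable finite critical value, exactly when
\begin{equation}\label{eq:tight}
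\lim_{x\to\infty}\limsup_{n\to\infty}\P(T_n^2>x)=0.
\end{equation}
If $n\ge2\vee2x$ and one of $T_n^2$ and $W_n$ is at most $x$, then the other is at most $2x$. Hence \eqref{eq:tight} is equivalent to tightness of $\{W_n:n\ge1\}$. Our first goal is to find all $P$ with this property, without any prior restriction on $P$.

Tightness alone does not supply a critical value. Our second goal is an explicit function $b$ such that
\[
\sup_{n\ge1}\P\big(W_n>b(x)\big)\le e^{-x}\qquad\text{for all }x>0,
\]
with the optimal slope as $x\to\infty$ and the right order in $d$. The difficulty in both problems is that the maximizing direction in \eqref{eq:W} depends on the data. Without moments, $V_n$ need not be comparable to any deterministic matrix, so there is no natural fixed geometry in which to discretize the directions.

\subsection{Literature Review}

\paragraph{Limit Theory for Student's and Hotelling's Statistics.}
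\citet{GGM} proved that Student's statistic is asymptotically standard normal if and only if the law is centered and in the domain of attraction of the normal law. They also showed that tightness implies $\sup_n\E e^{\lambda W_n}<\infty$ for some $\lambda>0$, and asked which laws give tightness. \citet{Griffin} answered this with a necessary and sufficient condition, and \citet{CG} classified the limit laws. All of these results concern $d=1$.

For vectors, \citet{GG} characterized asymptotic normality under symmetry. Recently, \citet{WZ} removed the symmetry assumption. Extending moment bounds of \citet{GG}, they also proved that tightness of $\{W_n\}$ implies $\sup_n\E W_n^q<\infty$ for all $q$. These moment bounds take tightness as a hypothesis. We know of no earlier characterization of tightness for $d\ge2$.

\paragraph{Tail Bounds and the Log-Determinant.}
\citet{Shao} proved self-normalized large deviation theorems without moments, and \citet{DS} obtained versions for Hotelling's statistic in fixed dimension. Relative-error approximations were given by \citet{LS} under $3+\delta$ moments and by \citet{JLWZ} under three moments; see also \citet{LSSX}. For symmetric observations, finite-sample bounds go back to \citet{EE} and \citet{Pinelis}.

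Another line of work starts from the \emph{canonical assumption} of \citet{DKL04,DKL09}. For independent observations normalized by $cV_n$, it is implied by
\begin{equation}\label{eq:canon}
\E\exp\Big\{\theta^\top X-\frac c2(\theta^\top X)^2\Big\}\le1\qquad\text{for all }\theta\in\R^d.
\end{equation}
For a fixed positive definite $B$, the method of mixtures then gives
\begin{equation}\label{eq:logdet}
S_n^\top(V_n+B)^{-1}S_n\le c\{\log\det(I_d+B^{-1}V_n)+2x\}
\end{equation}
with probability at least $1-e^{-x}$; see also \citet{APS}, \citet{WWR} and \citet{CR}. The right-hand side diverges as $B\to0$, so \eqref{eq:logdet} does not by itself give tightness of $W_n$. \citet{CQRZ} study this lack of scale invariance for martingales.

\subsection{Main Contributions}

\paragraph*{A Necessary and Sufficient Condition in Every Dimension.}
Theorem~\ref{thm:main} shows that $\{W_n\}$ is tight if and only if \eqref{eq:canon} holds for some $c$, and gives an equivalent condition on truncated moments. Otherwise $W_n\to\infty$ in probability along a subsequence. Theorem~\ref{thm:example} shows that tightness cannot be checked one direction at a time.

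\paragraph*{Determinant-Free Tails with the Exact Exponent.}
Under \eqref{eq:canon} alone, Theorem~\ref{thm:tail} gives $W_n\le d+2c(d+\sqrt{2dx}+x)$ with probability at least $1-e^{-x}$, for all $n$ and $d$. With the smallest admissible $c$, the coefficient of $x$ is optimal for every distribution (Theorem~\ref{thm:exact}). Together with Theorem~\ref{thm:main}, this identifies the critical $\lambda$ in the theorem of \citet{GGM}. It also strengthens the moment bounds of \citet{WZ} to a sharp exponential bound.

\paragraph*{A Laplace Transform Bound for Arbitrary Independent Vectors.}
The upper bounds follow from Theorem~\ref{thm:laplace}, which assumes only independence. It bounds the cost of maximizing over directions by $d$ times a quantity free of the sample size and of the distributions.

\subsection{Outline}
Section~\ref{sec:bounds} gives the finite-sample bounds, and Section~\ref{sec:char} the characterization. Section~\ref{sec:app} contains applications, and Section~\ref{sec:concl} concludes. Appendix~\ref{app:proofs} proves these results using three elementary lemmas from Appendix~\ref{app:lemmas}.

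\paragraph{Notations}
We write $a\vee b=\max\{a,b\}$ and $[n]=\{1,\ldots,n\}$, and set $0/0=0$ and $1/\infty=0$. The standard basis of $\R^d$ is $e_1,\ldots,e_d$. Two functions of $u\in\R$ are used throughout:
\[
g(u):=2u-u^2=1-(1-u)^2,\qquad \tau(u):=\max\{-1,\min\{u,1\}\}.
\]

\section{Non-asymptotic Bounds for Self-Normalized Sums}\label{sec:bounds}

In this section $X_i\sim P_i$ are independent, and the laws may differ unless stated otherwise.

\subsection{Comparison with Fixed Directions}

Maximizing over the length of $\theta$ shows that
\begin{equation}\label{eq:var}
W_n(\theta)=\sup_{t\in\R}\sum_{i=1}^ng(t\theta^\top X_i),\qquad
W_n=\sup_{\theta\in\R^d}\sum_{i=1}^ng(\theta^\top X_i).
\end{equation}
For fixed $\theta$, the last sum has independent terms bounded above by one. For $\mu>0$, the largest cumulant generating function of one such term is
\[
\Lambda_P(\mu):=\sup_{\theta\in\R^d}\log\E_{X\sim P}\,e^{\mu g(\theta^\top X)}\in[0,\mu].
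\]
Our first result moves the supremum over $\theta$ outside the expectation.

\begin{theorem}\label{thm:laplace}
For any independent $X_1,\ldots,X_n$ in $\R^d$ and any $0\le\lambda<\mu$,
\[
\log\E e^{\lambda W_n}\le\frac\lambda\mu\sum_{i=1}^n\Lambda_{P_i}(\mu)+d\Big(\lambda+\log\frac{\mu}{\mu-\lambda}\Big).
\]
\end{theorem}

The proof applies a separate Gaussian mixture to each observation. The mixture for $X_i$ is fitted to all the other observations, so its cost is governed by the leverage of $X_i$. The leverages sum to at most $d$, whereas fitting each mixture to the preceding observations accumulates the log-determinant in \eqref{eq:logdet}. The leave-one-out step produces a remainder that compares Laplace transforms of different subsamples. We make it nonpositive by passing, for each $\lambda$, to the subsample with the largest Laplace transform.

Several ingredients are familiar. The Gaussian integral is the one used by \citet{Vovk} and \citet{DKL09}. Leave-one-out leverage bounds appear in the in-expectation analysis of \citet{FW}, and the final integration follows Herbst's argument \citep{BLM}. \citet{WZ} use a maximizing sample size in their proof of moment bounds, and \citet{Agrawal} proves a Gamma-type Laplace transform bound for the multinomial likelihood ratio.

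For identically distributed observations, the comparison is two-sided.

\begin{corollary}\label{cor:two}
If $X_1,\ldots,X_n$ are i.i.d.\ with an arbitrary law $P$, then for all $\lambda>0$,
\[
0\le\log\E e^{\lambda W_n}-n\Lambda_P(\lambda)\le d\{1+\lambda+\log(1+\lambda n/d)\}.
\]
\end{corollary}

Thus $n^{-1}\log\E e^{\lambda W_n}-\Lambda_P(\lambda)\to0$ uniformly over all distributions whenever $d=o(n)$.

\subsection{Tail Bounds and Their Optimality}

Define the \emph{canonical constant}
\[
\kappa(P):=\inf\{c\ge0:\ \eqref{eq:canon}\text{ holds for }X\sim P\}\in[0,\infty].
\]
By monotone convergence, \eqref{eq:canon} holds for every finite $c\ge\kappa(P)$. In particular, $\kappa(P)=0$ only if $X=0$ almost surely. Since $g(cu)/(2c)=u-cu^2/2$, for $c>0$ we have
\begin{equation}\label{eq:kappaLambda}
\kappa(P)\le c\quad\Longleftrightarrow\quad\Lambda_P\big(1/(2c)\big)=0.
\end{equation}

\begin{theorem}\label{thm:tail}
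Let $0<c<\infty$ and suppose that $\kappa(P_i)\le c$ for all $i\in[n]$. Then
\begin{equation}\label{eq:gamma}
\E\exp\Big\{\frac{t(W_n-d)}{2c}\Big\}\le(1-t)^{-d}\qquad\text{for }0\le t<1.
\end{equation}
Consequently, $\E W_n\le(1+2c)d$, and for every $x>0$,
\[
\P\big(W_n>b_c(x)\big)\le e^{-x},\qquad\text{where}\quad b_c(x):=d+2c\big(d+\sqrt{2dx}+x\big).
\]
\end{theorem}

No relation between $n$ and $d$ is needed, and $V_n$ may be singular. Both the hypothesis and the conclusion are invariant under invertible linear maps.

\begin{remark}
Independence cannot be replaced by a conditional version of \eqref{eq:canon}. Take independent random signs until the first time $W_k>x$, and zeros afterwards. The conditional inequality holds with $c=1$. By the law of the iterated logarithm this time is finite almost surely, so $\P(W_n>x)\to1$, however large $x$ was chosen.
\end{remark}

The coefficient $2\kappa(P)$ of $x$ cannot be improved for any distribution.

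\begin{theorem}\label{thm:exact}
Let $X_1,X_2,\ldots$ be i.i.d.\ with law $P$, where $P$ is not the point mass at zero. Then
\[
\lim_{x\to\infty}\frac1x\log\sup_{n}\P(W_n>x)
=\lim_{x\to\infty}\frac1x\log\sup_{n,\theta}\P(W_n(\theta)>x)
=-\frac1{2\kappa(P)}.
\]
\end{theorem}

The product $cd$ in $b_c$ is also unavoidable in the worst case.

\begin{proposition}\label{prop:sharp}
For every $d\ge1$ and every positive multiple $m$ of $8$, there is a bounded, centered law $P$ on $\R^d$ with $\kappa(P)\le50m$ such that $\P(W_n\ge md/16)\ge1/2$ for an i.i.d.\ sample of size $n=md/8$.
\end{proposition}

\section{Characterization of Stochastic Boundedness}\label{sec:char}

We return to i.i.d.\ observations. Define the \emph{drift ratio}
\[
\rho(P):=\sup_{\theta\in\R^d}\frac{|\E\tau(\theta^\top X)|}{\E[\tau(\theta^\top X)^2]}\in[0,\infty].
\]
Replacing $\E\tau(U)$ by $\E[U\one\{|U|\le1\}]$ changes each ratio by at most one. Therefore $\rho(P)<\infty$ if and only if
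\begin{equation}\label{eq:griffin}
\sup_{r>0}\ \sup_{\|u\|_2=1}\
\frac{r\,\big|\E[u^\top X\,\one\{|u^\top X|\le r\}]\big|}
{\E[(u^\top X)^2\one\{|u^\top X|\le r\}]+r^2\,\P(|u^\top X|>r)}<\infty.
\end{equation}
We can now state the main result.

\begin{theorem}\label{thm:main}
For any law $P$ on $\R^d$, the following are equivalent.
\begin{enumerate}[label=(\alph*)]
\item Hotelling's statistic satisfies \eqref{eq:tight}; that is, $\{W_n:n\ge1\}$ is tight.
\item $\liminf_{n\to\infty}\P(W_n\le x)>0$ for some finite $x$.
\item The family $\{W_n(\theta):n\ge1,\ \theta\in\R^d\}$ is tight.
\item $\rho(P)<\infty$; that is, \eqref{eq:griffin} holds.
\item $\kappa(P)<\infty$.
\end{enumerate}
If these conditions fail, then $W_{n_k}\to\infty$ in probability along some sequence $n_k\to\infty$. Moreover, in every dimension,
\begin{equation}\label{eq:compare}
\tfrac1{800}\,(1\vee\rho(P))^2\le1\vee\kappa(P)\le50\,(1\vee\rho(P))^2.
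\end{equation}
\end{theorem}

There are therefore only two possibilities. Either the bound of Theorem~\ref{thm:tail} holds at every sample size, or Hotelling's ellipsoid with any fixed critical value misses the origin with probability tending to one along a subsequence. For $d=1$, the analytic characterization of tightness is due to \citet{Griffin}.

Conditions (c) and (d) are uniform over directions, as is the criterion of \citet{HK} for generalized normal attraction. This uniformity cannot be dropped, even when each projection has a normal limit.

\begin{theorem}\label{thm:example}
There is a law on $\R^2$ with $\E\|X\|_2<\infty$ and $\E X=0$ having both of the following properties.
\begin{enumerate}
\item For every $\theta\ne0$, the Student statistic of $\theta^\top X_1,\ldots,\theta^\top X_n$ converges in distribution to $\mathcal N(0,1)$.
\item $T_{n_k}^2\to\infty$ in probability along some sequence $n_k\to\infty$.
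\end{enumerate}
\end{theorem}

\section{Applications}\label{sec:app}

\subsection{Honest Confidence Sets from Moment Equations}

Let $Z_1,Z_2,\ldots$ be i.i.d.\ with law $P$ in a class $\mathcal P$. Consider a target $\beta(P)$ and a measurable moment function $\psi(z,\beta)\in\R^d$. Write $W_n^\psi(\beta)$ for the statistic $W_n$ computed from $\psi(Z_1,\beta),\ldots,\psi(Z_n,\beta)$. Test inversion, as in \citet{AR} and \citet{SW}, gives the set
\[
\CI_n(x):=\{\beta:W_n^\psi(\beta)\le x\}.
\]
For $\psi(z,\beta)=z-\beta$ and $x<n$, this is Hotelling's ellipsoid. Let $\bar\rho$ be the supremum over $P\in\mathcal P$ of the drift ratio of $\psi(Z_1,\beta(P))$.

\begin{theorem}\label{thm:honest}
If $\bar\rho<\infty$, put $c=50(1\vee\bar\rho)^2$ and $x_\alpha=b_c(\log(1/\alpha))$. Then, for every $\alpha\in(0,1)$,
\[
\inf_{n\ge1}\inf_{P\in\mathcal P}\P_P\big(\beta(P)\in\CI_n(x_\alpha)\big)\ge1-\alpha.
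\]
If $\bar\rho=\infty$, then for every finite $x$,
\[
\liminf_{n\to\infty}\inf_{P\in\mathcal P}\P_P\big(\beta(P)\in\CI_n(x)\big)=0.
\]
\end{theorem}

Hence $\bar\rho<\infty$ is the weakest assumption under which these sets are honest with a fixed critical value. Any positive upper bound on the canonical constants may be used in place of $c$.

\subsection{Symmetric, Small-Ball and Heavy-Tailed Distributions}

The following examples have constants that do not depend on the dimension.

\begin{proposition}\label{prop:examples}
\begin{enumerate}
\item If $X$ is symmetric about zero, then $\kappa(P)\le1$.
\item Suppose that $\E X=0$, $\E\|X\|_2^2<\infty$, and there are $a,p>0$ such that
$\P\big(|\theta^\top X|\ge a\{\E(\theta^\top X)^2\}^{1/2}\big)\ge p$ for all $\theta$. Then $\rho(P)\le(4a^2p)^{-1}\vee p^{-1/2}$.
\item Suppose that $X=RU$, where $\P(R>r)=r^{-\gamma}$ for $r\ge1$, $0<\gamma<1$, and $U$ is any random vector independent of $R$. Then $\rho(P)\le(1-\gamma)^{-1}$.
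\end{enumerate}
\end{proposition}

In each case, the $(1-\alpha)$-quantile of $W_n$ is $O(d+\log(1/\alpha))$ uniformly in $n$. The third example has no mean and may be supported on the positive orthant.

\subsection{Law of the Iterated Logarithm}

\citet{GM} proved that, for $d=1$, tightness implies a bounded law of the iterated logarithm. This holds in every dimension, with a constant that does not involve $d$.

\begin{corollary}\label{cor:lil}
If $\{W_n\}$ is tight, then $\limsup_{n\to\infty}W_n/(2\log\log n)\le\kappa(P)<\infty$ almost surely.
\end{corollary}

\section{Conclusions}\label{sec:concl}

For Hotelling's statistic, stochastic boundedness, the truncated-moment condition \eqref{eq:griffin} and the canonical assumption \eqref{eq:canon} describe the same class of distributions. On this class, the single constant $\kappa(P)$ determines the uniform tail exponent and supplies finite-sample critical values that are linear in the dimension.

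We leave two questions open. We do not classify the limit laws of $T_n^2$, as \citet{CG} did for $d=1$. We also do not know the best power of $(1-t)^{-1}$ in \eqref{eq:gamma}. Gaussian data show that it is at least $d/2$.

\appendix
\numberwithin{equation}{section}
\numberwithin{lemma}{section}

\section{Proofs of Theorems}\label{app:proofs}

\subsection{Proof of Theorem~\ref{thm:laplace}}

Fix $\mu>0$ and a ridge parameter $\eta>0$. Put
\[
a_i=\Lambda_{P_i}(\mu)/\mu\in[0,1],\qquad \ell_i(\theta)=g(\theta^\top X_i)-a_i.
\]
By the definition of $\Lambda_{P_i}$,
\begin{equation}\label{eq:evalue}
\E e^{\mu\ell_i(\theta)}\le1\qquad\text{for every fixed }\theta\in\R^d.
\end{equation}
For $J\subseteq[n]$, define
\begin{equation}\label{eq:defs}
\begin{gathered}
M_J=\eta I_d+\sum_{i\in J}X_iX_i^\top,\qquad \theta_J=M_J^{-1}\sum_{i\in J}X_i,\\
F_J=\max_{\theta\in\R^d}\Big\{\sum_{i\in J}\ell_i(\theta)-\eta\|\theta\|_2^2\Big\}.
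\end{gathered}
\end{equation}
The maximum is attained at $\theta_J$. Since $\ell_i\le1$ and $\ell_i(0)\ge-1$, we have $|F_J|\le n$. Hence $m_J(\lambda):=\E e^{\lambda F_J}$ is smooth, and $\log m_J$ is $n$-Lipschitz.

\paragraph{Step 1: One mixture for each observation.}
Fix $\lambda\in(0,\mu)$ and write $\varepsilon=\mu-\lambda$. For $i\in J$, put $K=J\setminus\{i\}$, $h_i=X_i^\top M_J^{-1}X_i$ and $\Delta_i=F_J-F_K$. The Gaussian measure $\nu_K=\mathcal N(\theta_K,(2\mu M_K)^{-1})$ and the variable $F_K$ depend only on $(X_j)_{j\in K}$, which is independent of $X_i$. By Tonelli's theorem and \eqref{eq:evalue},
\[
\E\Big[e^{\lambda F_K}\int e^{\mu\ell_i(\theta)}\,\nu_K(d\theta)\Big]\le m_K(\lambda).
\]
By Lemma~\ref{lem:loo}(iii), the integral equals $\sqrt{1-h_i}\,e^{\mu\Delta_i}$. Since $\lambda F_K+\mu\Delta_i=\lambda F_J+\varepsilon\Delta_i$, we obtain
\begin{equation}\label{eq:step1}
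\E\big[e^{\lambda F_J}\sqrt{1-h_i}\,e^{\varepsilon\Delta_i}\big]\le m_{J\setminus\{i\}}(\lambda).
\end{equation}

\paragraph{Step 2: Summing over the observations.}
Use $\sqrt{1-h_i}\ge1-h_i$, then $e^y\ge1+y$, and then Lemma~\ref{lem:loo}(ii) with $a_i\ge0$. This gives
\[
\sqrt{1-h_i}\,e^{\varepsilon\Delta_i}\ge(1-h_i)(1+\varepsilon\Delta_i)\ge1+\varepsilon\ell_i(\theta_J)-(1+\varepsilon)h_i.
\]
We have $\sum_{i\in J}\ell_i(\theta_J)=F_J+\eta\|\theta_J\|_2^2\ge F_J$, and $\sum_{i\in J}h_i\le d$ by Lemma~\ref{lem:loo}(i). Therefore
\[
\sum_{i\in J}\sqrt{1-h_i}\,e^{\varepsilon\Delta_i}\ge|J|+\varepsilon F_J-(1+\varepsilon)d.
\]
Multiply by $e^{\lambda F_J}$, take expectations, and apply \eqref{eq:step1}:
\begin{equation}\label{eq:step2}
\varepsilon\,m_J'(\lambda)\le(1+\varepsilon)d\,m_J(\lambda)+\sum_{i\in J}\big\{m_{J\setminus\{i\}}(\lambda)-m_J(\lambda)\big\}.
\end{equation}
This also holds for $J=\emptyset$, because $F_\emptyset=0$.

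\paragraph{Step 3: The maximizing subsample.}
Let $L(\lambda)=\max_{J\subseteq[n]}\log m_J(\lambda)$. This function is Lipschitz, and $L(0)=0$. Suppose that $L$ is differentiable at $\lambda\in(0,\mu)$, and choose a (nonrandom) set $J$ attaining the maximum there. The nonnegative function $L-\log m_J$ vanishes at $\lambda$, so $L'(\lambda)=m_J'(\lambda)/m_J(\lambda)$. By the choice of $J$, every term of the sum in \eqref{eq:step2} is nonpositive. Hence
\[
L'(\lambda)\le d\Big(1+\frac1{\mu-\lambda}\Big)\qquad\text{for almost every }\lambda\in(0,\mu).
\]
Integration gives
\[
\log m_{[n]}(\lambda)\le L(\lambda)\le d\Big(\lambda+\log\frac\mu{\mu-\lambda}\Big).
\]
Finally, $F_{[n]}=S_n^\top(V_n+\eta I_d)^{-1}S_n-\sum_ia_i$. Since $S_n$ lies in the range of $V_n$, the quadratic form increases to $W_n$ as $\eta\downarrow0$. Monotone convergence completes the proof. \qed

\subsection{Proof of Corollary~\ref{cor:two}}
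Fixing $\theta$ in \eqref{eq:var} gives $\E e^{\lambda W_n}\ge(\E e^{\lambda g(\theta^\top X)})^n$, which proves the lower bound. For the upper bound, $g\le1$ implies $0\le\Lambda_P(\mu)\le\Lambda_P(\lambda)+\mu-\lambda$ when $\mu>\lambda$. Apply Theorem~\ref{thm:laplace} with $\mu=\lambda+d/n$. \qed

\subsection{Proof of Theorem~\ref{thm:tail}}
Take $\mu=1/(2c)$ and $\lambda=t\mu$ in Theorem~\ref{thm:laplace}. By \eqref{eq:kappaLambda}, this gives \eqref{eq:gamma}. Jensen's inequality and $t\downarrow0$ give the bound on the mean.

For the tail, let $s=\sqrt{2x/d}$ and $t=s/(1+s)$. Since $-t-\log(1-t)\le t^2/\{2(1-t)\}$,
\begin{equation}\label{eq:chernoff}
\log\E e^{\lambda(W_n-b_c(x))}\le\frac{dt^2}{2(1-t)}-t\big(\sqrt{2dx}+x\big)=\frac{x-(2x+sx)}{1+s}=-x.
\end{equation}
Markov's inequality finishes the proof. \qed

\subsection{Proof of Theorem~\ref{thm:exact}}
Write $\kappa=\kappa(P)\in(0,\infty]$. Because $W_n(\theta)\le W_n$, it suffices to prove the upper bound for $W_n$ and the lower bound for $W_n(\theta)$. The upper bound is trivial if $\kappa=\infty$. Otherwise it follows from \eqref{eq:gamma} with $c=\kappa$ and Markov's inequality, on letting $x\to\infty$ and then $t\uparrow1$.

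For the lower bound we use Cram\'er's change of measure. Fix $\lambda>1/(2\kappa)$. By \eqref{eq:kappaLambda}, there is a $\theta$ such that $\xi_i=g(\theta^\top X_i)$ satisfies $\varphi:=\E e^{\lambda\xi_1}>1$. Let $\widetilde\P$ make the $\xi_i$ i.i.d.\ with density $e^{\lambda\xi}/\varphi$ relative to their original law. Since $\xi_1\le1$, the variable $\xi_1e^{\lambda\xi_1}$ is bounded. So the $\xi_i$ have a finite mean $a$ under $\widetilde\P$. The inequality $ye^y\ge e^y-1$ gives $\lambda a\varphi\ge\varphi-1$, and hence $a>0$.

Fix $\delta>0$ and put $n=\lceil(1+\delta)x/a\rceil$. By the law of large numbers, the event $A_x=\{x<\sum_{i\le n}\xi_i\le(1+2\delta)x\}$ satisfies $\widetilde\P(A_x)\to1$ as $x\to\infty$. By \eqref{eq:var},
\[
\P(W_n(\theta)>x)\ge\P(A_x)=\varphi^n\,\widetilde\E\big[e^{-\lambda\sum_{i\le n}\xi_i}\one_{A_x}\big]\ge e^{-\lambda(1+2\delta)x}\,\widetilde\P(A_x).
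\]
Take logarithms, divide by $x$, and let $x\to\infty$. Then let $\delta\downarrow0$ and $\lambda\downarrow1/(2\kappa)$. \qed

\subsection{Proof of Proposition~\ref{prop:sharp}}
Let $\xi=-(m-1)$ with probability $1/m$, and $\xi=1$ otherwise. Put $X=\xi e_N$, where $N$ is uniform on $[d]$ and independent of $\xi$. If $|t|\le1/(m-1)$, then $\E\tau(t\xi)=t\,\E\xi=0$. Otherwise $Q:=\E[\tau(t\xi)^2]\ge1/m$, and $|\E\tau(t\xi)|\le\sqrt Q\le\sqrt m\,Q$. Conditioning on $N$ gives $\rho(P)\le\sqrt m$, so $\kappa(P)\le50m$ by Lemma~\ref{lem:exp}.

Call a coordinate axis \emph{clean} if it carries no observation with $\xi<0$. Since $V_n$ is diagonal, $W_n$ is at least the number of observations on clean axes. For $n=md/8$, a given observation lies on an axis that is not clean with probability at most $1/m+(n-1)/(md)\le1/4$. By Markov's inequality, $W_n\ge n/2$ with probability at least $1/2$. \qed

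\subsection{Proof of Theorem~\ref{thm:main}}
Lemma~\ref{lem:exp} gives (d)$\Rightarrow$(e) and the upper bound in \eqref{eq:compare}. Theorem~\ref{thm:tail} gives (e)$\Rightarrow$(a). Clearly (a) implies (b), and (a) implies (c) because $W_n(\theta)\le W_n$.

Suppose that (d) fails. By Lemma~\ref{lem:drift}, for each $k\ge1$ there are $n_k$ and $\theta_k$ with
\[
\P(W_{n_k}\le k)\le\P(W_{n_k}(\theta_k)\le k)\le\frac1{k+1}.
\]
Since $W_n\le n$, necessarily $n_k>k$. Thus $W_{n_k}\to\infty$ in probability, and both (b) and (c) fail. This proves the equivalences.

For the lower bound in \eqref{eq:compare}, assume that $c=1\vee\kappa(P)$ is finite. Each projection $\theta^\top X$ satisfies \eqref{eq:canon} in dimension one. By Theorem~\ref{thm:tail}, $\E W_n(\theta)\le3c$, so $\P(W_n(\theta)\le6c)\ge1/2$ for all $n$ and $\theta$. Lemma~\ref{lem:drift} now gives $\rho(P)\le8(1+\sqrt{6c})\le\sqrt{800c}$. \qed

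\subsection{Proof of Theorem~\ref{thm:example}}
For $k\ge2$, let
\[
u_k=\big(\cos(1/k),\sin(1/k)\big)^\top,\qquad v_k=\big(-\sin(1/k),\cos(1/k)\big)^\top.
\]
We place a skewed pair of atoms along $u_k$ and a large amount of symmetric variance along $v_k$. The symmetric part is invisible in the direction $u_k$, but dominates in each fixed direction once $k$ is large.

\paragraph{Construction.}
The law consists of levels $j=1,2,\ldots$. Level $j$ has probability $\pi_j$, radius $r_j$ and weight $w_j=\pi_jr_j^2$. Set $\pi_0=1$ and $r_0=0$. The levels are grouped into consecutive stages $k=2,3,\ldots$. Let $D_k$ be one plus the total weight of the earlier stages. Stage $k$ contains, in this order:
\begin{enumerate}[label=(\roman*)]
\item $k^4D_k$ symmetric levels of weight one, on each of which $X=\pm r_jv_k$ with equal probabilities;
\item a level of weight $D_k$, on which $X=s_ku_k$; we call its probability $p_k$, so that $p_ks_k^2=D_k$;
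\item a level of probability $p_k/k$, on which $X=-ks_ku_k$; its weight is $kD_k$.
\end{enumerate}
All weights are integers, so the number of levels in (i) is an integer. At each level of type (i) or (ii), choose $\pi_j>0$ so small that $\pi_j\le\pi_{j-1}/2$, $r_j=\sqrt{w_j/\pi_j}>r_{j-1}$, and $\pi_jr_j=\sqrt{w_j\pi_j}\le2^{-j}$. A level of type (iii) then satisfies the first two conditions automatically, and has $\pi_jr_j\le2^{1-j}$. Put any remaining mass at the origin. It follows that
\begin{equation}\label{eq:levels}
\sum_{i>j}\pi_i\le\pi_j\quad\text{for all }j\ge0,\qquad \E\|X\|_2<\infty.
\end{equation}
Each stage contributes zero to the mean, so $\E X=0$.

\paragraph{Every projection has a normal limit.}
Fix $\theta=(\cos\phi,\sin\phi)^\top$ and put $Y=\theta^\top X$. We have $|\theta^\top v_k|=|\sin(\phi-1/k)|\ge1/(2k)$ for all large $k$, whether or not $\sin\phi=0$. Let $A_j$ be the contribution to $\E Y^2$ of the symmetric levels preceding level $j$. For large $k$, the symmetric levels of stage $k$ together contribute at least $k^2D_k/4$. Hence $A_j\to\infty$. If $r_{j-1}\le x<r_j$ and $j$ is large, then \eqref{eq:levels} gives
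\[
\frac{x^2\,\P(|Y|>x)}{\E[Y^2\one\{|Y|\le x\}]}\le\frac{2w_j}{A_j}.
\]
The right-hand side equals $2/A_j$ at a symmetric level. At the other two levels of a large stage $k$, it is at most $2kD_k/(k^2D_k/4)=8/k$. So the left-hand side tends to zero as $x\to\infty$. This is L\'evy's criterion for $Y$ to lie in the domain of attraction of the normal law. The Student statistic of a centered variable in this domain converges to $\mathcal N(0,1)$ \citep{GGM}.

\paragraph{The drift ratio is infinite.}
For $k>4$, let $U=u_k^\top X/(\sqrt k\,s_k)$. We list the contributions to $\E\tau(U)$ and $\E[\tau(U)^2]$.
\begin{itemize}
\item On the earlier stages $|U|<1$. They contribute zero to the first expectation, and at most $D_k/(ks_k^2)=p_k/k$ to the second.
\item The symmetric levels of stage $k$ contribute nothing, since $u_k^\top v_k=0$.
\item The last two levels of stage $k$ contribute $p_k/\sqrt k-p_k/k$ to the first expectation and $2p_k/k$ to the second.
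\item The later stages have total probability at most $p_k/k$, by \eqref{eq:levels}.
\end{itemize}
Thus $\E\tau(U)\ge p_k/\sqrt k-2p_k/k$ and $\E[\tau(U)^2]\le4p_k/k$. It follows that $\rho(P)\ge(\sqrt k-2)/4$ for every $k>4$. By Theorem~\ref{thm:main}, $W_n$ diverges in probability along a subsequence, and so does $T_n^2\ge(1-1/n)W_n$. \qed

\subsection{Proof of Theorem~\ref{thm:honest}}
The set $\CI_n(x)$ contains $\beta(P)$ exactly when $W_n^\psi(\beta(P))\le x$. The first claim therefore follows from Lemma~\ref{lem:exp} and Theorem~\ref{thm:tail}. If $\bar\rho=\infty$, Lemma~\ref{lem:drift} provides, for each $k\ge1$, a law $P_k\in\mathcal P$ and a sample size $n_k$ with
\[
\P_{P_k}\big(W_{n_k}^\psi(\beta(P_k))\le k\big)\le\frac1{k+1}.
\]
As before $n_k>k$, and the second claim follows. \qed

\subsection{Proof of Proposition~\ref{prop:examples}}
The first part follows from $\cosh u\le e^{u^2/2}$.

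For the second part, let $Y=\theta^\top X$, $\sigma^2=\E Y^2$ and $Q=\E[\tau(Y)^2]$. We may assume that $\sigma>0$. Since $\E Y=0$ and $|y-\tau(y)|\le y^2/4$, we have $|\E\tau(Y)|\le\sigma^2/4$. If $a\sigma\le1$, then $Q\ge pa^2\sigma^2$, so $|\E\tau(Y)|/Q\le(4a^2p)^{-1}$. If $a\sigma>1$, then $Q\ge p$, so $|\E\tau(Y)|/Q\le Q^{-1/2}\le p^{-1/2}$.

For the third part, condition on $U$. Since $\tau$ is odd, it suffices to consider $sR$ for fixed $s>0$. If $s\ge1$, the ratio equals one. If $s<1$, then
\[
\E\tau(sR)=\int_0^1\P(sR>t)\,dt\le\frac{s^\gamma}{1-\gamma},\qquad
\E[\tau(sR)^2]\ge\P(sR>1)=s^\gamma.
\]
This proves the claim. \qed

\subsection{Proof of Corollary~\ref{cor:lil}}
We use a reverse submartingale, as in \citet{MR}. By \eqref{eq:var}, $W_{n+1}/(n+1)$ is at most the average of the $n+1$ values of $W_n/n$ obtained by deleting one observation. Let $\mathcal E_n$ be the $\sigma$-field of events invariant under permutations of the first $n$ observations. By exchangeability, that average equals $\E[W_n/n\mid\mathcal E_{n+1}]$. Hence $(W_n/n)$ is a bounded reverse submartingale.

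By Theorem~\ref{thm:main}, we can fix a finite $c>\kappa(P)$. Take $\lambda$ as in \eqref{eq:chernoff}, and apply Doob's maximal inequality to $\exp(\lambda mW_n/n)$, $n\ge m$. This gives
\[
\P\big(W_n>(n/m)\,b_c(x)\text{ for some }n\ge m\big)\le e^{-x}.
\]
Fix $q>1$, and use this with $m=\lceil q^k\rceil$ and $x=q\log k$ for $k\ge2$. By the Borel--Cantelli lemma, almost surely, $W_n\le q\,b_c(q\log k)$ for all large $k$ and all $q^k\le n<q^{k+1}$. Therefore $\limsup_nW_n/(2\log\log n)\le q^2c$. Let $q\downarrow1$ and $c\downarrow\kappa(P)$ along sequences. \qed

\section{Useful Lemmas}\label{app:lemmas}

\begin{lemma}\label{lem:loo}
Use the notation of \eqref{eq:defs}. For $i\in J$, let $K=J\setminus\{i\}$, $h_i=X_i^\top M_J^{-1}X_i$, $\Delta_i=F_J-F_K$ and $\nu_K=\mathcal N(\theta_K,(2\mu M_K)^{-1})$. Then
\begin{enumerate}[label=(\roman*)]
\item $0\le h_i<1$ and $\sum_{i\in J}h_i\le d$;
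\item $(1-h_i)\Delta_i=\ell_i(\theta_J)-(1-a_i)h_i$;
\item $\int e^{\mu\ell_i(\theta)}\,\nu_K(d\theta)=\sqrt{1-h_i}\,e^{\mu\Delta_i}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $s=X_i^\top M_K^{-1}X_i$ and $r=1-\theta_K^\top X_i$. The Sherman--Morrison formula gives $1-h_i=1/(1+s)$. Also $\sum_{i\in J}h_i=\operatorname{tr}\{M_J^{-1}(M_J-\eta I_d)\}\le d$. This proves (i).

At $\theta=\theta_K+z$, the objective defining $F_K$ equals $F_K-z^\top M_Kz$, and $\ell_i(\theta)=1-a_i-(r-z^\top X_i)^2$. The sum of these two expressions is maximized at $z=rM_K^{-1}X_i/(1+s)$. Hence
\[
\Delta_i=1-a_i-\frac{r^2}{1+s},\qquad \ell_i(\theta_J)=1-a_i-\frac{r^2}{(1+s)^2}.
\]
Multiplying the first identity by $1-h_i$ gives (ii).

Under $\nu_K$, the variable $1-\theta^\top X_i$ is normal with mean $r$ and variance $s/(2\mu)$. Therefore
\[
\int e^{-\mu(1-\theta^\top X_i)^2}\,\nu_K(d\theta)=\frac1{\sqrt{1+s}}\exp\Big(-\frac{\mu r^2}{1+s}\Big).
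\]
Multiplying by $e^{\mu(1-a_i)}$ gives (iii).
\end{proof}

\begin{lemma}\label{lem:exp}
For every law $P$ on $\R^d$, $\kappa(P)\le50(1\vee\rho(P))^2$.
\end{lemma}

\begin{proof}
We first show that, for $0<s\le1/4$ and all $u\in\R$,
\begin{equation}\label{eq:pointwise}
e^{su-u^2}\le1+s\tau(u)-\tfrac15\tau(u)^2.
\end{equation}
If $|u|\ge1$, the left-hand side is at most $e^{-3/4}<1/2$, and the right-hand side is at least $11/20$. If $|u|\le1$, then $y=su-u^2$ satisfies $y\le1/64$ and $y^2\le25u^2/16$. Taylor's theorem gives
\[
e^y\le1+y+\tfrac12e^{1/64}y^2\le1+su-u^2+\tfrac45u^2,
\]
which is \eqref{eq:pointwise}.

Assume that $\rho(P)<\infty$, and take $s=1/\{5(1\vee\rho(P))\}$. Substitute $u=\theta^\top X/s$ in \eqref{eq:pointwise}. By the definition of $\rho(P)$, the right-hand side has expectation at most one. This is \eqref{eq:canon} with $c=2/s^2$.
\end{proof}

\begin{lemma}\label{lem:drift}
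Let $X_1,X_2,\ldots$ be i.i.d.\ with law $P$, and suppose that $\rho(P)>0$. Then, for every $x\ge0$,
\[
\inf_{n\ge1}\ \inf_{\theta\in\R^d}\P(W_n(\theta)\le x)\le\frac{4(1+\sqrt x)}{\rho(P)}.
\]
\end{lemma}

\begin{proof}
We may assume that $\rho(P)>1+\sqrt x$. For $\theta\in\R^d$, write $U_i=\theta^\top X_i$, $Q=\E[\tau(U_1)^2]$ and $r=\E\tau(U_1)/Q$. Since $\tau$ is odd, the supremum of $r$ over $\theta$ is $\rho(P)$. Take any $\theta$ with $r>1+\sqrt x$, and put $\delta=(1+\sqrt x)/r$.

By the Cauchy--Schwarz inequality, $rQ\le\sqrt Q$, so $Q\le r^{-2}\le\delta$. Hence $n=\lceil\delta/Q\rceil$ satisfies $\delta\le nQ\le2\delta$. The inequalities of Markov and Chebyshev give
\[
\P\Big(\sum_{i=1}^n\tau(U_i)^2\ge1\Big)\le2\delta,\qquad
\P\Big(\sum_{i=1}^n\tau(U_i)\le nrQ-1\Big)\le2\delta.
\]
Outside these two events, every $|U_i|$ is less than one, so $\tau(U_i)=U_i$. There we have $\sum_iU_i^2<1$ and $\sum_iU_i>r\delta-1=\sqrt x$, which implies $W_n(\theta)>x$. Thus
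\[
\P(W_n(\theta)\le x)\le\frac{4(1+\sqrt x)}{r}.
\]
Letting $r$ approach $\rho(P)$ proves the lemma.
\end{proof}

\end{document}
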